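\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\B}[1]{{\bm{#1}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ri}{\mathrm{Ri}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Drag Reduction by a Layer of Minute Bubbles: a Theory without Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existing prediction of drag reduction by minute bubbles uses a turbulence closure, holds the concentration profile fixed, and neglects buoyancy. We remove these three assumptions and treat arbitrary weak solutions of the one-fluid equations under a horizontal wall. We prove, uniformly in the Reynolds number and in gravity, that a bubbly wall layer carries Reynolds stress only to the extent that its concentration field is deformed. For strong buoyancy this gives the mean velocity in the layer, and a lower bound on the flow rate, as explicit functionals of the concentration profile, however turbulent the outer flow is. The drag reduction is then set by the thickness of the layer and is not proportional to the void fraction. The bound is attained when the layer fills the channel. The range of validity and the open questions are discussed.
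\end{abstract}
\maketitle

Gas injected under the hull of a ship lowers the skin friction. The effect has been measured since 1973 \cite{MB}, and the reviews \cite{Ceccio,Murai} record large gains near the injector and their loss further downstream. The simplest case for a theory is that of minute bubbles, which move with the liquid. L'vov, Pomyalov, Procaccia and Tiberkevich \cite{LPPT} reduced this case to a single incompressible fluid whose density and viscosity depend on the void fraction $C$. They predicted that the centerline velocity rises, in wall units, by
\begin{equation}\label{old}
\Delta V^+=\int_0^\infty\chi\,C\,dz^+ ,\qquad
\chi=-\frac{z^+}{2}\frac{\partial S^+}{\partial z^+}-\frac52\frac{\partial(z^+S^+)}{\partial z^+},
\end{equation}
where $S^+$ is the Newtonian mean shear. The approach was extended to oscillating bubbles in \cite{LLP}. Closely related rescalings are now the standard description of wall turbulence with variable properties \cite{TL,PBP}.

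Three assumptions enter Eq.~(\ref{old}). The shear is a universal function of the local wall units. The profile $C(z)$ is prescribed, although $C$ is carried by the flow. Gravity appears in the equations of motion but is left out of the balances. That buoyancy can reduce drag in a suspension is known from closures \cite{Bar} and from simulations \cite{SCL}, but we know of no proof for a turbulent wall flow. The background method \cite{CD} applies to turbulent flows, yet for stratified shear it gives bounds that are independent of the Richardson number, such as that of \cite{CK} on the buoyancy flux. Stability to disturbances of any size was proved in \cite{GGB} for the low-P\'eclet model, in which buoyancy acts as a friction. Bubbles that do not diffuse are at the opposite extreme: buoyancy is conservative, and it supports internal waves that carry momentum. The stability theorems known to us in which the density is a dynamical field concern small disturbances \cite{MSZ,Yao,JZ}. Closest in spirit to what follows are the averaging of fast waves in a periodic box \cite{EM} and Gallet's proof that rapid rotation makes a forced flow two-dimensional \cite{Gallet}.

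In this Letter we predict the drag from the concentration profile using nothing but the one-fluid equations of \cite{LPPT}. We obtain three results. The first, Eq.~(\ref{res1}), holds for all Reynolds numbers and any strength of gravity, and bounds the Reynolds stress in the bubbly layer by the fluctuations of $C$. The second, Eqs.~(\ref{res2a}) and (\ref{res2b}), replaces Eq.~(\ref{old}) when buoyancy is strong enough to hold the profile in place. The third, Eq.~(\ref{res3}), shows that a layer filling the channel drives even large disturbances to the laminar flow, with no help from diffusion. We do not linearize in $C$ and do not make the Boussinesq approximation.

Our setting is half of a channel, $0<z<L$, driven in the $x$ direction by a pressure gradient $p'$. The no-slip wall $z=0$ is on top, so that gravity points along $+z$. The plane $z=L$ is impermeable and free of shear stress. The bubbly layer has thickness $h\le L$. We measure lengths in units of $h$, times in units of $h^2/\nu_0$ and densities in units of $\rho_0$, where $\rho_0$ and $\nu_0$ are the density and kinematic viscosity of the liquid. The depth is then $\lambda=L/h$. The flow is periodic in $x$ and $y$, with periods between $1$ and some number $\ell$. Writing $C=C_0c$ with $0\le c\le1$ and $C_0\le1/2$, the equations of \cite{LPPT} are
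\begin{gather}
\partial_t(\rho\B U)+\nabla\cdot(\rho\B U\otimes\B U)=-\nabla p+\nabla\cdot[2\mu\B E(\B U)]+\frac R\lambda\,\B e_x-G\,c\,\B e_z,\label{NS}\\
\nabla\cdot\B U=0,\qquad \partial_tc+\nabla\cdot(c\,\B U)=0,\qquad \rho=1-C_0c,\qquad\mu=1+\eta c .\label{tr}
\end{gather}
Here $\B E$ is the rate of strain and $\eta=5C_0/2$. We allow any $\eta\in[0,5/4]$, which includes constant viscosity. The control parameters are
\begin{equation}
R=\frac{p'Lh^2}{\rho_0\nu_0^2}=(h^+)^2,\qquad G=\frac{gC_0h^3}{\nu_0^2},\qquad \Ri=\frac{G}{R^2}.
\end{equation}
Wall units refer to the pure liquid, and we take $R\ge1$. The Richardson number $\Ri$ is based on the laminar velocity scale of the layer, which is $R$.

The initial concentration is a given profile $\hat c(z)$, or any volume-preserving rearrangement of it. We assume that the profile is Lipschitz and that $n=-\hat c\,'$ satisfies, for some $M\ge1$,
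\begin{equation}\label{prof}
0\le n\le M\ \text{ for all }z,\qquad n\ge1/M\ \text{ and }\ |n'|\le M\ \text{ for }0<z<1 .
\end{equation}
Examples are $e^{-z}$ and $\max(1-z,0)$. We write $\hat\rho,\hat\mu$ for the density and viscosity of this profile, and set $\theta=c-\hat c$, $w=U_z$ and $\tau=R(1-z/\lambda)$. Brackets $\av{\cdot}$ denote the volume integral per unit wall area. The norms are $\|f\|_p=\av{|f|^p}^{1/p}$ and $\|f\|=\|f\|_2$, and an asterisk restricts them to the layer $0<z<1$. An overbar is the average over $x$, $y$ and $0<t<T$. The letter $K$ stands for constants that depend only on $M$, until stated otherwise.

Since smoothness of three-dimensional flows cannot be taken for granted, we use weak solutions of the type constructed by Lions \cite{Lions}. Only the following properties are needed. Let $\cV$ be the space of divergence-free $H^1$ fields that vanish at $z=0$ and are tangent to the plane $z=\lambda$. On finite time intervals $\B U\in L^\infty_tL^2\cap L^2_t\cV$. The concentration is continuous in time with values in $L^2$, obeys Eq.~(\ref{tr}) weakly, and remains a rearrangement of $\hat c$. For every $\B\Phi$ that is Lipschitz in time with values in $\cV$,
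\begin{equation}\label{weak}
\frac d{dt}\av{\rho\B U\cdot\B\Phi}=\av{\rho\B U\cdot(\partial_t+\B U\cdot\nabla)\B\Phi}-\av{2\mu\B E(\B U):\nabla\B\Phi}+\av{\tau\partial_z\Phi_x}-G\av{\theta\Phi_z}.
\end{equation}
Finally, the energy inequality holds:
\begin{equation}\label{en}
\frac{d\cE}{dt}\le-\av{2\mu|\B E(\B U)|^2}+\av{\tau\partial_zU_x},\qquad \cE=\tfrac12\av{\rho|\B U|^2}+G\av{z\theta}.
\end{equation}
All such relations are understood to be integrated from $t=0$ to almost any final time. Smooth solutions have all these properties. For $\B u\in\cV$, integration by parts gives $2\|\B E(\B u)\|^2=\|\nabla\B u\|^2$, and Poincar\'e's inequality gives $\|\B u\|_*\le\|\nabla\B u\|_*$. Sobolev's inequality, summed over cells of unit size, gives $\|\B u\|_{4,*}^2\le K\ell\,\|\nabla\B u\|_*^2$.

The potential energy controls the deformation of the concentration field. This fact is known \cite{HM,Park}, and the proof is short. For $s$ between the extreme values of $\hat c$, let the set $\{\hat c>s\}$ be $z<Z(s)$. The sets $\{c>s\}$ and $\{\hat c>s\}$ have equal volumes, so
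\[
\av{z\theta}=\int ds\,\big\langle(z-Z(s))\,(1_{c>s}-1_{\hat c>s})\big\rangle .
\]
The integrand equals $|z-Z(s)|$ when $s$ lies between $c$ and $\hat c$, and it vanishes otherwise. Since $|z-Z(s)|\ge|s-\hat c(z)|/M$, we obtain
\begin{equation}\label{ape}
\|\theta\|^2\le2M\av{z\theta}.
\end{equation}

A small $\theta$ does not imply a small $w$, because fast internal waves have large velocities and small displacements. To control their momentum flux we need a further balance. It is a version of the pseudomomentum law of wave theory \cite{EP,AM}, modified so that it applies to weak solutions of any amplitude next to a no-slip wall.

Fix $0<\epsilon\le1/8$ and a Lipschitz weight $\psi(z)$ with $|\psi'|\le1$ and $\psi=0$ for $z\ge1$. Let $J$ be convolution with a standard even mollifier of radius $\epsilon$, and let $I$ be the slab $2\epsilon<z<1-2\epsilon$. Write $\tilde f$ for $f$ minus its horizontal mean. Let $\Pi=\nabla_h\Delta_h^{-1}\nabla_h\cdot$ be the orthogonal projection of horizontal vector fields onto horizontal gradients. We define
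\begin{equation}\label{P}
\cA_\phi f=J\Big(\frac{\phi}{n}\,1_I\,J\tilde f\Big),\qquad
\cP f=\Pi\,(\B e_x\,\partial_z\cA_\psi f)+(1-\Pi)(\B e_x\,\cA_{\psi'}f)-\B e_z\,\partial_x\cA_\psi f .
\end{equation}
The field $\cP f$ is smooth and divergence-free, has zero horizontal mean, and is supported inside the layer. The operator $\cA_\psi$ is symmetric and commutes with $\partial_x$. Therefore
\begin{equation}\label{nog}
\av{\theta\,(\cP\theta)_z}=-\av{\theta\,\partial_x\cA_\psi\theta}=0 ,
\end{equation}
so buoyancy does no work on the test field $\cP\theta$, however large $G$ is. The projection $\Pi$ is bounded in $L^p$ for $1<p<\infty$, uniformly in the periods \cite{SW}, and each derivative of $J$ costs a factor $\epsilon^{-1}$. For $p=4/3,\,2,\,4$ this gives
\begin{equation}\label{size}
\|\cP f\|_p\le K\epsilon^{-1}\|f\|_{p,*},\qquad \|\nabla\cP f\|_p+\|\cP\partial_if\|_p\le K\epsilon^{-2}\|f\|_{p,*}.
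\end{equation}

The essential property of $\cP$ is that it reproduces the Reynolds stress. For every $\B u\in\cV$, with $w=u_z$,
\begin{equation}\label{key0}
\big|\av{\hat\rho\,\B u\cdot\cP(nw)}-\av{\hat\rho\,\psi'u_xw}\big|\le K\epsilon\,\|\nabla\B u\|_*^2 .
\end{equation}
To prove this, split the horizontal velocity into $\B u^P=\Pi\B u_h$ and $\B u^T=\B u_h-\B u^P$. Integrating by parts,
\begin{equation}\label{split}
\av{\hat\rho\,\B u\cdot\cP(nw)}=\big\langle[\hat\rho\,\partial_xw-\partial_z(\hat\rho u^P_x)]\,\cA_\psi(nw)\big\rangle+\av{\hat\rho\,u_x^T\,\cA_{\psi'}(nw)} .
\end{equation}
Note that $w$ has zero horizontal mean, and that $\|1_I(Jf-f)\|\le\epsilon\|\nabla f\|_*$.

In the first term, $\cA_\psi(nw)$ differs from $\psi w$ by at most $K\epsilon\|\nabla w\|_*$ in $L^2$. Indeed, removing the inner $J$ costs this much. So does removing $1_I$, because the norm of $w$ on $z<2\epsilon$ is at most $2\epsilon\|\nabla w\|_*$, while $|\psi|\le2\epsilon$ for $z>1-2\epsilon$. So does removing the outer $J$, because $\psi w$ extended by zero is in $H^1$. The square bracket has norm at most $K\|\nabla\B u\|_*$ on the layer. Up to the error allowed in Eq.~(\ref{key0}), the first term is therefore
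\[
\av{\hat\rho\psi\,w\,\partial_xw}+\av{\hat\rho\psi\,u_x^P\,\partial_zw}+\av{\hat\rho\psi'u^P_xw}.
\]
The first of these averages vanishes. So does the second, since incompressibility gives $u_x^P=-\partial_x\Delta_h^{-1}\partial_zw$, and $\partial_x\Delta_h^{-1}$ is antisymmetric on each plane.

The second term of Eq.~(\ref{split}) equals $\av{1_I\psi'n^{-1}J(\hat\rho u_x^T)\,J(nw)}$. Removing the two mollifiers costs $K\epsilon\|\nabla\B u\|_*^2$. Removing $1_I$ costs the same, since the r.m.s.\ velocity on any plane $z\le1$ is at most $\|\nabla\B u\|_*$. What remains is $\av{\hat\rho\psi'u_x^Tw}$, and adding the two terms proves Eq.~(\ref{key0}).

We can now include the nonlinear terms. Using $|\rho-\hat\rho|\le|\theta|$, Eq.~(\ref{size}) and H\"older's inequality with exponents $(2,4,4)$, we get from Eq.~(\ref{key0})
\begin{equation}\label{key}
\Big|\big\langle\rho\B u\cdot\cP[nw-\nabla\cdot(\theta\B u)]\big\rangle+\av{\rho\B u\otimes\B u:\nabla\cP\theta}-\av{\rho\psi'u_xw}\Big|
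\le K\epsilon\|\nabla\B u\|_*^2+K\epsilon^{-2}\|\theta\|_*\|\B u\|_{4,*}^2 .
\end{equation}
Take $\B\Phi=\cP\theta$ in Eq.~(\ref{weak}). This field is admissible because $\partial_t\theta=nw-\nabla\cdot(\theta\B U)$. The driving force drops out since $\B\Phi$ has zero horizontal mean, and gravity drops out by Eq.~(\ref{nog}). The inertial terms are those of Eq.~(\ref{key}) with $\B u=\B U$. The viscous term is at most $K\epsilon^{-2}\|\theta\|_*\|\nabla\B U\|_*$.

Let $W(z)=-\overline{\rho U_xw}$ be the Reynolds stress, and choose $\psi'=\operatorname{sgn}W$ in the layer. Averaging over time gives $\int_0^1|W|\,dz\le K(\epsilon D+\epsilon^{-2}N)$, where
\begin{equation}
D=\overline{\|\nabla\B U\|_*^2},\qquad
N=\overline{\|\theta\|_*\big(\|\B U\|_{4,*}^2+\|\nabla\B U\|_*\big)}+\frac1T\sum_{t=0,T}\|\theta\|_*\|\B U\|_* .
\end{equation}
We choose $\epsilon=(N/D)^{1/3}$ if this is at most $1/8$. Otherwise we use the trivial bound $\int_0^1|W|\,dz\le D$. This gives our first result: \emph{every weak solution obeys}
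\begin{equation}\label{res1}
\int_0^1|W(z)|\,dz\le K\,D^{2/3}N^{1/3},
\end{equation}
\emph{with a constant that is independent of the Reynolds number, of gravity and of the size of the channel.}

Only one-point statistics of the layer enter Eq.~(\ref{res1}). Apart from its end terms, $N$ is at most $\theta_{\rm rms}(m^{1/2}+D^{1/2})$, where $\theta_{\rm rms}^2=\overline{\|\theta\|_*^2}$ and $m=\overline{\|\B U\|_{4,*}^4}$. At given velocity moments the stress thus vanishes at least as fast as $\theta_{\rm rms}^{1/3}$. Moreover Eq.~(\ref{ape}) gives $\theta_{\rm rms}^2\le2M\int z(\bar c-\hat c)\,dz$, which involves only the mean concentration. Momentum cannot be carried across the layer by turbulence unless the center of mass of the gas moves away from the wall. Hence a profile of the form (\ref{prof}) that stays frozen, as assumed in deriving Eq.~(\ref{old}), is incompatible with the turbulent buffer layer assumed there.

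Next we show that buoyancy does hold the profile in place, and find the resulting drag. Let $Q=\overline{\av{U_x}}/\lambda$ be the bulk velocity, so that the mean power input is $RQ$, and let $q=\max(1,Q/R)$. We assume
\begin{equation}\label{data}
\cE(0)\le\lambda R^2 .
\end{equation}
For $c(0)=\hat c$ this admits every initial velocity field, turbulent or not, whose r.m.s.\ speed is below $h^+$ wall units. Take $T\ge\lambda$. Since $\av{\tau\partial_zU_x}\le R\lambda^{1/2}\|\nabla\B U\|$, Eq.~(\ref{en}) gives $\cE(t)+\frac12\int_0^t\|\nabla\B U\|^2\le2\lambda R^2T$ for $t\le T$, and so $q\le2\lambda$. Using Eq.~(\ref{ape}), and then Eq.~(\ref{en}) at the final time, we find
\begin{equation}\label{apriori}
\vartheta\equiv\sup_{t\le T}\|\theta\|_*\le K\Big(\frac{\lambda T}{\Ri}\Big)^{1/2},\qquad
\cE(T)+T\,\overline{\|\nabla\B U\|^2}\le2qR^2T .
\end{equation}
Hence $D\le2qR^2$ and, by Sobolev's inequality, $N\le K\ell\,\vartheta\,qR^2$. In terms of the parameter
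\begin{equation}\label{delta}
\delta=R\Big(\frac{\ell^2\lambda T}{\Ri}\Big)^{1/6}+\Big(\frac\lambda T\Big)^{1/2},
\end{equation}
Eq.~(\ref{res1}) becomes $\int_0^1|W|\,dz\le Kq\delta R$. Also $\vartheta\le\vartheta^{1/3}\le K\delta$, because $\vartheta\le1$.

To get the mean momentum balance, take $\B\Phi=\varphi(z)\B e_x$ in Eq.~(\ref{weak}), with $\varphi(0)=0$ and with $\varphi'$ bounded and supported in the layer. With $S=\partial_zU_x+\partial_xw$,
\[
\overline{\av{\mu S\varphi'}}=\int_0^1(\tau-W)\varphi'\,dz-\frac1T\av{\rho U_x\varphi}\Big|_0^T .
\]
By Eq.~(\ref{apriori}) the last term is at most $KR(q\lambda/T)^{1/2}\sup|\varphi'|$. Therefore
\begin{equation}\label{mom}
\Big|\overline{\av{\mu S\varphi'}}-\int_0^1\tau\varphi'\,dz\Big|\le Kq\delta R\,\sup|\varphi'| .
\end{equation}
Define the laminar profile $V$ by $V(0)=0$, with $V'=\tau/\hat\mu$ in the layer and $V'=0$ outside it. We use Eq.~(\ref{mom}) twice.

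First, choose $\varphi'=1/\hat\mu$ for $z<z_0$ and zero beyond, where $z_0\le1$. Then $\overline{\av{\mu S\varphi'}}=\overline{U_x}(z_0)+\eta\,\overline{\av{\theta S\varphi'}}$, and the last term is at most $K\vartheta q^{1/2}R$. Thus $|\overline{U_x}(z_0)-V(z_0)|\le Kq\delta R$.

Second, we claim that $RQ\ge\int_0^1\tau V'dz-K\delta R^2$. This is obvious if $Q\ge R$, so suppose that $q=1$. We have $2\mu|\B E|^2\ge\mu S^2\ge2\mu SV'-\mu V'^2$, and Eq.~(\ref{en}) gives
\[
RQ\ge2\,\overline{\av{\mu SV'}}-\overline{\av{\mu V'^2}}-\lambda R^2/T .
\]
Now apply Eq.~(\ref{mom}) with $\varphi=V$, and note that $\av{\mu V'^2}\le\int_0^1\tau V'dz+K\vartheta R^2$. The claim follows.

Velocities in wall units are obtained on dividing by $h^+=R^{1/2}$. Writing $C(z^+)$ for the given profile $C_0\hat c$, and setting $\eta=5C_0/2$, we have our second result: \emph{for $T\ge\lambda$, every weak solution satisfying Eq.~(\ref{data}) obeys}
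\begin{gather}
\Big|\overline{U_x}^{\,+}(z^+)-\int_0^{z^+}\frac{1-s/L^+}{1+\frac52C(s)}\,ds\Big|\le Kq\,\delta\,h^+\qquad(z^+\le h^+),\label{res2a}\\
Q^+\ge\int_0^{h^+}\frac{(1-s/L^+)^2}{1+\frac52C(s)}\,ds-K\delta\,h^+ .\label{res2b}
\end{gather}

Equations (\ref{res2a}) and (\ref{res2b}) are our main prediction. They assume nothing about the flow outside the layer. The factor $q$ equals $1$ unless $Q^+$ already exceeds $h^+$. The parameter $\delta$ is small for averaging times in the window $\lambda\ll T\ll\Ri/(R^6\ell^2\lambda)$, which grows without limit with $\Ri$. In this window the viscous sublayer in effect extends across the whole bubbly layer. For a thin dilute layer the friction coefficient $2/(Q^+)^2$ is then at most about $2/(h^+)^2$. The Newtonian value of $Q^+$ grows only as $\ln L^+$ according to the log law, so a layer with $h^+\gg\ln L^+$ reduces the drag by an arbitrarily large factor. This conclusion survives the limit $C_0\to0$ at fixed $\Ri$. In that limit Eq.~(\ref{old}) predicts no change from the log law. It therefore cannot hold uniformly in $g$.

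When the layer fills the channel, $\lambda=1$, there is no outer turbulence to erode it and much more can be proved. From here on $K$ may also depend on $\ell$. The profile $V$ is now the exact laminar solution, with $|V|,|V'|,|V''|\le KR$. Let $\B u=\B U-V\B e_x$. Subtract from Eq.~(\ref{weak}) the equation for $\rho$ tested with $V\Phi_x$. Since $\mu V'=\tau+\eta\theta V'$, we get
\begin{equation}\label{weaku}
\frac d{dt}\av{\rho\B u\cdot\B\Phi}=\av{\rho\B u\cdot(\partial_t+V\partial_x+\B u\cdot\nabla)\B\Phi}-\av{\rho V'w\Phi_x}-\av{\B\Sigma:\nabla\B\Phi}-G\av{\theta\Phi_z},
\end{equation}
where $\B\Sigma=2\mu\B E(\B u)+\eta\theta V'(\B e_x\otimes\B e_z+\B e_z\otimes\B e_x)$. Next, subtract from Eq.~(\ref{en}) the identity (\ref{weak}) with $\B\Phi=V\B e_x$, and add the equation for $\rho$ tested with $V^2/2$. The disturbance energy $\cE_u=\frac12\av{\rho|\B u|^2}+G\av{z\theta}$ then obeys
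\begin{equation}\label{enu}
\frac{d\cE_u}{dt}\le-\av{\B\Sigma:\nabla\B u}-\av{\rho V'u_xw}
\le-\|\nabla\B u\|^2+K\eta R\|\theta\|\|\nabla\B u\|-\av{\rho V'u_xw}.
\end{equation}
We shall cancel the production term with $F_1=\av{\rho\B u\cdot\cP\theta}$, choosing $\psi=[V-V(1)]/R$ and $\epsilon=\sigma/R$. The constant $\sigma\le1/8$ will be fixed later. This creates errors linear in $\theta$, and there is no diffusion to absorb them. We absorb them with the buoyancy itself, by adding a second cross term as in the theory of hypocoercivity \cite{Villani}.

Give $\cV$ the norm $\|\B y\|_\epsilon^2=\|\B y\|^2+\epsilon^2\|\nabla\B y\|^2$, with scalar product $(\cdot,\cdot)_\epsilon$. For $\B f\in L^2$ define $\Gamma\B f\in\cV$ by $(\Gamma\B f,\B y)_\epsilon=\av{\B f\cdot\B y}$ for all $\B y\in\cV$. Then $\|\Gamma\B f\|_\epsilon\le\|\B f\|$. Also $\Gamma\B f$ solves a Stokes problem with force $\epsilon^{-2}(\B f-\Gamma\B f)$, which reflection about $z=1$ turns into a no-slip problem. The standard $H^2$ estimate \cite{Temam} thus gives $\|\Gamma\B f\|_{H^2}\le K\epsilon^{-2}\|\B f\|$. Set
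\[
\B\Psi=\Gamma(\theta\B e_z),\qquad X=\|\B\Psi\|_\epsilon,\qquad F_2=\av{\rho\B u\cdot\B\Psi},\qquad Y=\|\nabla\B u\|+\eta R\|\theta\| .
\]
By construction $\|\B\Sigma\|\le KY$, and
\begin{equation}\label{dual}
\av{\theta\Psi_z}=X^2,\qquad X\le\|\theta\|,\qquad|\av{\theta y_z}|\le X\|\B y\|_\epsilon\quad\text{for all }\B y\in\cV .
\end{equation}

The weak norm $X$ controls every linear error in the equation for $F_1$. To see this, let $f\in L^2$ be supported in $I$, and let $\phi$ be one of the functions $J\tilde f$, $\partial_xJf$ and $R^{-1}V\partial_xJf$. The field $\B y=-\nabla_h\Delta_h^{-1}\partial_z\phi+\phi\,\B e_z$ belongs to $\cV$. The operators $\nabla_h\Delta_h^{-1}$ and $\nabla_h\Delta_h^{-1}\partial_x$ are bounded in $L^2$, so $\|\B y\|_\epsilon\le K\epsilon^{-1}\|f\|$ in all three cases. By Eq.~(\ref{dual}) and duality, the norms of $J\tilde\theta$, $J\partial_x\theta$ and $R^{-1}J(V\partial_x\theta)$ on $I$ are at most $K\epsilon^{-1}X$. The definition (\ref{P}) then gives
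\begin{equation}\label{PX}
\|\cP\theta\|+\|\cP\partial_x\theta\|+R^{-1}\|\cP(V\partial_x\theta)\|+\epsilon\|\nabla\cP\theta\|\le K\epsilon^{-2}X .
\end{equation}
Put $\B\Phi=\cP\theta$ in Eq.~(\ref{weaku}) and use $\partial_t\theta=nw-V\partial_x\theta-\nabla\cdot(\theta\B u)$. Besides the terms estimated in Eq.~(\ref{key}), there appear only
\[
-\av{\rho\B u\cdot\cP(V\partial_x\theta)}+\av{\rho V\B u\cdot\cP\partial_x\theta}-\av{\rho V'w(\cP\theta)_x}-\av{\B\Sigma:\nabla\cP\theta}.
\]
Using Eq.~(\ref{PX}) and $R\le\epsilon^{-1}$, we conclude that
\begin{equation}\label{F1}
\frac{dF_1}{dt}\le\frac1R\av{\rho V'u_xw}+K\big(\epsilon+\epsilon^{-2}\|\theta\|\big)\|\nabla\B u\|^2+K\epsilon^{-3}XY .
\end{equation}

Now put $\B\Phi=\B\Psi$ in Eq.~(\ref{weaku}). This is admissible because $\theta\B U\in L^\infty_tL^2$. The buoyancy term is exactly $-GX^2$. With $\B v=\Gamma(\rho\B u)$, the time derivative of $\B\Psi$ contributes
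\[
\av{\rho\B u\cdot\partial_t\B\Psi}=\av{nwv_z}+\av{\theta\,\B u\cdot\nabla v_z}+\av{\theta V\partial_xv_z}.
\]
The first term is at most $K\|\nabla\B u\|^2$. The second is at most $\|\theta\|\|\B u\|_4\|\nabla\B v\|_4\le K\epsilon^{-2}\|\theta\|\|\nabla\B u\|^2$. For the third, observe that $V\partial_xv_z$ is the vertical component of $\B y=V\partial_x\B v-V'v_z\B e_x$. This field belongs to $\cV$, and $\|\B y\|_\epsilon\le KR\epsilon^{-1}\|\B u\|$. By Eq.~(\ref{dual}) the third term is at most $K\epsilon^{-2}XY$. The other terms of Eq.~(\ref{weaku}) are estimated directly from $\|\B\Psi\|\le X$ and $\|\nabla\B\Psi\|\le\epsilon^{-1}X\le\epsilon^{-1}\|\theta\|$. Altogether,
\begin{equation}\label{F2}
\frac{dF_2}{dt}\le-GX^2+K\big(1+\epsilon^{-2}\|\theta\|\big)\|\nabla\B u\|^2+K\epsilon^{-2}XY .
\end{equation}

In the combination $\mathcal L=\cE_u+RF_1+\sigma F_2$ the production cancels. Since $R\epsilon=\sigma$, Eqs.~(\ref{enu}), (\ref{F1}) and (\ref{F2}) give
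\[
\frac{d\mathcal L}{dt}\le-\big(1-K\sigma-K\epsilon^{-3}\|\theta\|\big)\|\nabla\B u\|^2+K\eta R\|\theta\|\|\nabla\B u\|-\sigma GX^2+K\epsilon^{-4}XY ,
\]
with $K$ independent of $\sigma$. Fix $\sigma$ so that $K\sigma\le1/8$, and absorb it into the constants. The last two terms add up to at most $KR^6Y^2/\Ri$. Suppose that $\Ri\ge K_1R^6$ with $K_1$ large. Then, as long as $R^3\|\theta\|$ stays below a small fixed constant,
\begin{equation}
\frac{d\mathcal L}{dt}\le-\tfrac12\|\nabla\B u\|^2+K\eta^2R^2\|\theta\|^2\le-\tfrac12\|\nabla\B u\|^2+\frac{K\eta^2}{\Ri}\,\cE_u ,
\end{equation}
where we used Eq.~(\ref{ape}). Equations (\ref{ape}) and (\ref{size}) also give $|\mathcal L-\cE_u|\le KR^2G^{-1/2}\cE_u\le\cE_u/2$. By Gronwall's inequality,
\[
\cE_u(t)+\int_0^t\|\nabla\B u\|^2\,dt'\le3\,\cE_u(0)\,e^{K\eta^2t/\Ri}.
\]
It remains to check that $\theta$ stays small. Equation (\ref{data}) implies $\cE_u(0)\le3R^2$. For $\eta^2t\le\Ri$ the last bound and Eq.~(\ref{ape}) then yield $R^3\|\theta\|\le KK_1^{-1/2}$, with $K$ independent of $K_1$. The same holds at $t=0$, and $\|\theta\|$ is continuous in time. For large $K_1$ the smallness condition can therefore never fail in this time interval.

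This proves our third result: \emph{there is a constant $K_1(M,\ell)$ such that, if $\lambda=1$ and $\Ri\ge K_1R^6$, every weak solution satisfying Eq.~(\ref{data}) obeys}
\begin{equation}\label{res3}
\int_0^T\|\nabla(\B U-V\B e_x)\|^2\,dt\le KR^2,\qquad
\sup_z|\overline{U_x}(z)-V(z)|\le\frac{KR}{\sqrt T},\qquad\text{\emph{for all }}T\le\frac{\Ri}{\eta^2}.
\end{equation}
The second inequality follows from the first by the Cauchy--Schwarz inequality.

Thus the bound (\ref{res2b}) is attained when $h=L$, for disturbances as energetic as the laminar flow itself. At the end of the time interval the relative error in the profile is $K\eta/\sqrt{\Ri}$. For large $\Ri$ this is much smaller than the effect of the bubbles on the viscosity, which is therefore resolved by the prediction. At fixed $\Ri$ the interval grows as $C_0^{-2}$. For constant viscosity it is infinite, and the long-time mean drag is exactly laminar.

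We close with the limits of these results. The conditions on $\Ri$ are sufficient ones, and they lie far beyond laboratory values at turbulent Reynolds numbers. We have not optimized the powers of $R$ and do not expect them to be sharp. We have taken the one-fluid equations as given, so the bubbles must be small enough that their rise is negligible during the time $T$. When buoyancy is weak only Eq.~(\ref{res1}) is informative. Equation (\ref{old}) may well remain a good approximation in that regime, with $C(z)$ read as the mean of a strongly fluctuating field, and we have neither proved nor disproved this.

Two further steps suggest themselves. One is to include the rise and dispersion of the bubbles, which could maintain a thin layer indefinitely against the outer turbulence. The other is to remove the dependence on the channel size from Eq.~(\ref{delta}). Equation (\ref{res1}) is already free of it, and shows that one needs bounds in wall units on the fourth moment of the velocity and on the variance of the concentration in the layer. Both quantities can be measured in simulations.

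\end{document}
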